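# Random Matrix Statistics of the Chiral Metal up to the Localization Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stack of $N$ strongly disordered quantum Hall edges of circumference $\beta$ forms a chiral metal with transverse diffusion constant $D$. Balents, Fisher and Zirnbauer obtained its parametric two-level correlator for $N\ll\sqrt{D\beta}$, where the spin waves of an equivalent super spin chain freeze out. We prove their formula under the sole size condition $1\ll N\ll D\beta$, that is, for all samples short compared with the predicted localization length. We also determine every higher correlation function: the spectra with and without a background potential converge jointly to the extended sine process of Dyson's Brownian motion. The proof eliminates the layers one at a time and uses no zero mode approximation.

PACS: 73.20.-r, 73.40.Hm, 05.45.Mt

## 1. Introduction

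The edge states of a layered quantum Hall sample combine into a metallic sheath. Electrons circulate around it in one direction and diffuse between the layers [1,2]. Balents, Fisher and Zirnbauer (BFZ) [3] represented its strong disorder limit by a ferromagnetic super spin chain and distinguished three regimes: zero-dimensional for $N\ll\sqrt{D\beta}$, diffusive for $\sqrt{D\beta}\ll N\ll D\beta$, and localized for $N\gg D\beta$. In the first they kept only the zero energy multiplet, treated a background potential to second order, and recovered the universal correlator of Simons and Altshuler [4]. Both approximations fail in the diffusive regime, where the number of thermally excited spin waves diverges.

Gruzberg, Read and Sachdev [5] later reduced the chain to the one-dimensional $\sigma$-model by scaling arguments. Random matrix statistics are therefore expected throughout the diffusive regime, but to our knowledge this has not been proved. Rigorous results exist for Hermitian band matrices of size $N$ and width $W$. Wigner–Dyson statistics hold when $W^2\ge N^{1+\delta}$ [6]. For a Gaussian block model, Ghosal and Remy [7] proved equidistribution of eigenvectors when $W^2/N\to\infty$ and constructed the crossover at $W^2\asymp N$. These works use a wide band of independent matrix elements. The chiral metal has only one channel per layer, and the entries of its propagator are dependent.

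In this paper we prove random matrix statistics for the chiral metal whenever $N\to\infty$ and $N/D\beta\to0$, with no power or logarithmic margin. The result covers correlations of all orders, including parametric ones, for a background potential of any profile across the layers.

The idea is to cut the sample open and reconnect the layers one by one, using a map familiar for Haar unitary matrices [8]. Layers that are still open act as dephasing probes [9] and define a classical conductor. Reconnecting a layer is, on average, exactly the elimination of a node of this conductor, and the fluctuations turn out to be summable. We then show that a Haar random scatterer on the few surviving layers can be inserted without changing the statistics.

Two ingredients have close precedents. Elimination in random order, controlled by a matrix martingale, is due to Kyng and Sachdeva [10]. A Laplacian built from squared matrix elements is controlled together with fourth moments of rows in recent work on the Anderson model [11,12], there along a continuous resolvent flow.

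Section 2 states the model and the result. Section 3 treats diffusion in a single sample, and Section 4 carries out the elimination. The level statistics follow in Section 5, and Section 6 concludes. The Appendix follows the background potential through the elimination.

## 2. Model

The layers $a=1,\dots,N$ form an open chain or a ring. With unit edge velocity, the wave equation is
$$i\partial_x\psi_a-t(\psi_{a+1}+\psi_{a-1})+(\mathcal V_a(x)-\lambda h_a)\psi_a=E\psi_a ,$$
where $x$ has period $\beta$, $\mathcal V$ is the impurity potential, and $\sum_ah_a=0$. Gauging away $\mathcal V$ randomizes the tunnelling amplitudes and leaves a phase $\varphi_a$ in each boundary condition. In the strong disorder limit the amplitudes become white noises of strength $D$, and the phases become independent and uniform. This limit underlies the BFZ spin chain, and we take it as our model.

Put $\tau=Dx$, $\xi=D\beta$ and $v=-\lambda h/D$, and identify functions on the layers with diagonal matrices. The propagator solves the Stratonovich equation
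$$dU^v_\tau=i(dH+v\,d\tau)\circ U^v_\tau,\qquad dH=\sum_{e=(a,a+1)}\big(dB_e\,|a+1\rangle\langle a|+\text{h.c.}\big),\tag{1}$$
with $U_0^v=1$. The $B_e$ are independent complex Brownian motions with $\mathbb E|dB_e|^2=d\tau$. They are independent of $\Phi=\mathrm{diag}(e^{i\varphi_a})$.

Let $L=\nabla^T\nabla$ be the positive lattice Laplacian, and solve $L\chi=v$. Write $U_\tau=U^0_\tau$ and $\tilde U_\tau=e^{i\chi}U^v_\tau e^{-i\chi}$, omitting the subscript when $\tau=\xi$. The mean level spacing is $\Delta=2\pi/N\beta$. In the variable $\theta=-2\pi E/\Delta$, the levels without and with the background potential solve
$$\det(1-e^{i\theta/N}\Phi U)=0,\qquad \det(1-e^{i\theta/N}\Phi\tilde U)=0 .\tag{2}$$
The strength of the perturbation is
$$\sigma=\xi\|\nabla\chi\|^2=\frac{\beta\lambda^2}{D}\langle h,L^{-1}h\rangle,\qquad \tilde\lambda^2=\frac{\sigma}{4\pi^2}.\tag{3}$$
This is the $\tilde\lambda$ of BFZ, with the exact magnon dispersion in place of $Dk^2$.

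**Theorem.** *Let $N\to\infty$ with $N/D\beta\to0$ and $\sigma$ fixed. The profile $h$ may depend on $N$ in any way. In units of $\Delta$, the two spectra converge jointly in law to the determinantal point process on $\mathbb R\times\{0,\tilde\lambda^2\}$ with kernel*
$$\mathcal K(y,s;y',s')=\begin{cases}\displaystyle\int_{|k|\le\pi}e^{ik(y-y')+(s-s')k^2}\frac{dk}{2\pi},&s\ge s',\\[8pt]\displaystyle-\int_{|k|>\pi}e^{ik(y-y')+(s-s')k^2}\frac{dk}{2\pi},&s<s'.\end{cases}$$
*All joint moments of linear statistics with continuous, compactly supported test functions converge as well.*

Each spectrum alone thus tends to the sine process. For $\sigma>0$ the connected density of states correlator tends, as a distribution in $\tilde\omega=\omega/\Delta$, to the BFZ expression
$$\Delta^2C(\omega,\lambda)\to\int_{|p|\ge\pi}\int_{|q|\le\pi}e^{i\tilde\omega(p-q)-\tilde\lambda^2(p^2-q^2)}\frac{dp\,dq}{(2\pi)^2}.\tag{4}$$

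Below, $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_2$, $\|\cdot\|_1$ are the Hilbert–Schmidt and trace norms. The distance between layers is $r_{ab}$. We write $X\prec Y$ if $(\mathbb E|X|^k)^{1/k}\le C_{k,\delta}N^\delta Y$ for all $k$ and all $\delta>0$. We may assume $\xi\ge N$.

## 3. Diffuson

### 3.1 Size of the matrix elements

The matrix $P^\tau_{ab}=|(U_\tau)_{ab}|^2$ is doubly stochastic. For a bond $e=(a,a+1)$, put $\nabla_e=\delta_{a+1}-\delta_a$ and $y_e(b)=U_{ab}\bar U_{a+1,b}$. Itô's formula gives
$$dP=-LP\,d\tau+\sum_e\nabla_e\otimes2\,\mathrm{Re}(i\,y_e\,dB_e).\tag{5}$$
Hence $\mathbb EP^\tau=e^{-\tau L}$, which is the exact diffuson of BFZ.

Fix $b$ and apply Itô's formula to the monomials $\prod_aP_{ab}^{k_a}/k_a!$ of degree $k$. Their means obey the master equation of $k$ particles that hop from $a$ to a neighbour $a'$ at rate $k_a(1+k_{a'})$. This is the duality of Ref. [13].

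These rates are symmetric, and each allowed move has rate at least one. Each configuration has between $1$ and $k!$ labellings. The process therefore inherits the Nash inequality of a $k$-dimensional box of side $N$, and its transition probabilities are at most $C_k(\tau^{-1/2}+N^{-1})^k$ [14]. Since $\mathbb E(P^\tau_{ab})^k$ is one of these probabilities,
$$\mu_\tau:=\max_{a,b}P^\tau_{ab}\prec\tau^{-1/2}+N^{-1},\qquad \frac1\xi\int_0^\xi\mu_\tau\,d\tau\prec N^{-1/2}.\tag{6}$$

### 3.2 A single sample

We use the noncommutative Burkholder–Gundy inequality [15] in the following form. A matrix martingale $X$ starting from zero obeys $\|X\|\prec s$ if $\sum dX\,dX^\dagger$ and $\sum dX^\dagger dX$ both have norm $\prec s^2$.

Let $\Lambda$ be doubly stochastic and independent of the noise, with largest entry $\mu_\Lambda\prec N^{-1/2}$. With $u=\xi/2-\tau$, Eq. (5) gives
$$\Lambda(P^{\xi/2}-e^{-\xi L/2})=\sum_e\int_0^{\xi/2}\Lambda e^{-uL}\nabla_e\otimes2\,\mathrm{Re}(i\,y_e\,dB_e).$$
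We have $\|y_e\|^2\le\mu_\tau$ and $\|Le^{-2uL}\|\le Ce^{-cu/N^2}/(1+u)$. By (6), the first square function is $\prec N^{-1/2}$. For the second, use
$$\sum_e|\langle y_e,f\rangle|^2\le\|U_\tau fU_\tau^\dagger\|_2^2=\|f\|^2,\qquad \|\Lambda e^{-uL}\nabla_e\|^2\le C\min(\mu_\Lambda,u^{-3/2}).$$
It is thus at most $C\mu_\Lambda^{1/3}$, and
$$\|\Lambda(P^{\xi/2}-e^{-\xi L/2})\|\prec N^{-1/12}.\tag{7}$$
Since $U_\tau^T$ has the law of $U_\tau$, the same bound holds with $\Lambda$ on the right.

Now split $U=U''U'$ at $\tau=\xi/2$. Conjugation by diagonal phases preserves the law of the noise, so $P=P^\xi$ has the law of the entrywise squared modulus of $U''\Phi U'$. The latter equals
$$P''P'+2\sum_j\mathrm{Re}(e^{i\varphi_j}Y_j),\qquad Y_j=\mathrm{diag}(U''_{\cdot j})\,\overline{U''\Phi1_{<j}U'}\,\mathrm{diag}(U'_{j\cdot}),$$
with entrywise real part and conjugation. The sum is a martingale in $j$. The middle factor of $Y_j$ is a contraction, so $\sum Y_jY_j^\dagger\le\max P'_{ab}$ and $\sum Y_j^\dagger Y_j\le\max P''_{ab}$. Thus the sum has norm $\prec N^{-1/4}$. Applying (7) with $\Lambda=P''$, and then with $\Lambda=e^{-\xi L/2}$ on the right, gives
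$$\|P-e^{-\xi L}\|\prec N^{-1/12}.\tag{8}$$

For an interval $I$ we have $\max_e|\langle\nabla_e,e^{-uL}1_I\rangle|^2\le Ce^{-cu/N^2}/(1+u)$. Also $\sum_e|y_e(b)|^2\le\mu_\tau$. The scalar martingale inequality applied to (5) then gives
$$\sum_{a\in I}(P-e^{-\xi L})_{ab}\prec N^{-1/4},\tag{9}$$
and likewise for row sums.

### 3.3 Dirichlet form

For real $f$ and doubly stochastic $P$, define
$$\mathcal E(f)=\langle f,(1-P)f\rangle=\tfrac12\sum_{a,b}P_{ab}(f_a-f_b)^2 .$$
Let $\mathcal E_0$ be this form for $P^\xi$, and $\bar{\mathcal E}$ the form for $e^{-\xi L}$. We claim that for each $\epsilon>0$, with probability tending to one, $\mathcal E_0\ge(1-\epsilon)\bar{\mathcal E}$.

Put $\ell=\lceil R\sqrt\xi\rceil$ with $R$ large and fixed. If $N<4\ell$, then $\bar{\mathcal E}$ has a gap $c_R>0$, and (8) suffices. Otherwise, restrict the double sum to a window $I$ of $\ell$ consecutive layers, truncated at the ends of an open chain. By (8) and (9), the two restricted forms differ by at most $o(1)\sum_{a\in I}(f_a-f_I)^2$, where $f_I$ is the mean on $I$.

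Sum over all windows and divide by $\ell$. Since $(e^{-\xi L})_{ab}\ge c_R/\ell$ for $r_{ab}\le\ell$, the errors total $o(1)\bar{\mathcal E}(f)$. Therefore
$$\mathcal E_0(f)\ge\tfrac12\sum_{a,b}(e^{-\xi L})_{ab}\Big(1-\frac{r_{ab}}\ell\Big)(f_a-f_b)^2-o(1)\bar{\mathcal E}(f).$$
On a ring, the term containing $r_{ab}$ has Fourier symbol at most $(C/R)\min(1,\xi k^2)$. It is thus at most $(C'/R)\bar{\mathcal E}(f)$. The open chain reduces to a ring by reflection. This proves the claim.

Finally, $1-e^{-\xi L}\ge\xi L/(1+\xi L)$. So with probability tending to one,
$$\max_{a,b}P_{ab}\le N^{-1/3},\qquad\mathcal E_0\ge(1-\epsilon)\mathcal E_*,\qquad \mathcal E_*(f):=\min_{f=f'+f''}\big(\|f'\|^2+\xi\|\nabla f''\|^2\big).\tag{10}$$
Note that $(f_a-f_b)^2\le3\mathcal E_*(f)$. The matrix $e^{-i\tau v}U^v_\tau$ has the law of $U_\tau$, so (6) and (10) also hold for $\tilde U$.

## 4. Elimination of Layers

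Fix a small absolute constant $\epsilon$ and a large integer $n$. From now on an arrow between random quantities means convergence in probability as first $N\to\infty$ and then $n\to\infty$. In particular, we may assume $\xi\ge n^2N$. In this section we condition on a sample obeying (10).

### 4.1 Closing one channel

Let $V$ be a unitary matrix indexed by a set $A$ of $m$ layers. Feeding output $j$ back into input $j$ with phase $\varphi_j$ leaves the unitary matrix
$$V'_{ab}=V_{ab}+wV_{aj}V_{jb}\quad(a,b\ne j),\qquad w=\frac{e^{i\varphi_j}}{1-e^{i\varphi_j}V_{jj}}.\tag{11}$$
We start from $e^{i\theta/N}U$ and close every channel except $1,\dots,n$. The resulting $n\times n$ matrix $V(\theta)$ is a Schur complement, so it does not depend on the order of closing.

We follow the process at $\theta=0$, together with the time delay matrix $Q=-i(\partial_\theta V)V^\dagger$. Initially $Q=1/N$. Differentiating (11) and using unitarity gives
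$$Q'=JQJ^\dagger,\qquad J_{ab}=\delta_{ab}+wV_{aj}\delta_{bj}\quad(a\ne j).\tag{12}$$
Thus $Q$ remains positive definite.

Write $P_{ab}=|V_{ab}|^2$, with Dirichlet form $\mathcal E$. The average over $\varphi_j$ gives $\mathbb Ew=\mathbb Ew^2=0$ and $\mathbb E|w|^2=1/(1-P_{jj})$. Hence
$$\mathbb EP'_{ab}=P_{ab}+\frac{P_{aj}P_{jb}}{1-P_{jj}}.\tag{13}$$
This is the classical rule for eliminating a node. Extend $f$ from $A\setminus\{j\}$ to $\hat f$ on $A$ by $\hat f_j=\sum_{b\neq j}P_{jb}f_b/(1-P_{jj})$. Then
$$\mathcal E'(f)=\mathcal E(\hat f)-\mathcal X(f),\qquad\mathcal X(f)=\langle f,(P'-\mathbb EP')f\rangle.\tag{14}$$

For $f$ on $A$, let $\mathcal E_j(f)$ be the sum of the variances of $f$ under the probability vectors $P_{\cdot j}$ and $P_{j\cdot}$. The matrix $P'-\mathbb EP'$ has zero row and column sums, so either copy of $f$ in $\mathcal X$ may be shifted by a constant. When $|w|\le2$, Eq. (11) and $\|V\|=1$ give
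$$|\mathcal X(f)|\le4\mathcal E_j(f),\qquad\sum_j\mathcal E_j\le4\mathcal E.\tag{15}$$

### 4.2 Order of closing

For $f$ on $A$, let $\mathcal E_0^A(f)$ be the minimum of $\mathcal E_0$ over all extensions of $f$. Let $z_i$ be the eigenvalues of $\mathcal E^A_0$ relative to $\mathcal E$, on functions modulo constants. Put
$$p=m^{1/48},\qquad z=\Big(1+\sum_iz_i^p\Big)^{1/p},\qquad S=\sum_b\|P_{\cdot b}\|^{24}.$$
We stop as soon as one of the conditions
$$z\le1+\epsilon,\qquad m(m-n+1)S\le1,\qquad\mathrm{Tr}\,Q\le2\tag{16}$$
fails. All one-step estimates refer to steps before stopping. At such steps $P_{ab}\le\mu:=m^{-1/24}$, so $|w|\le2$.

While $m>4n$, we shall keep the gaps between successive elements of $A$ at most $8N/m$. We then cut $A$ into blocks of between $m^{1/3}$ and $3m^{1/3}$ successive elements. For $m\le4n$ we use a single block. In either case, the number of elements of a block times its spatial extent is at most $4nN\le\epsilon\xi$. This is the step that requires $N/\xi\to0$.

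Let $\Pi$ be the projection that averages over blocks. On each block, the Cauchy–Schwarz inequality bounds the oscillation of $f''$ by its gradient, giving $\|(1-\Pi)f''\|^2\le\epsilon\xi\|\nabla f''\|^2$. Equations (10) and (16) then imply
$$(1-3\epsilon)\|(1-\Pi)f\|^2\le\mathcal E(f),\qquad\langle f,Pf\rangle\le3\epsilon\|f\|^2+m^{-1/3}\Big(\sum_a|f_a|\Big)^2.\tag{17}$$

It follows that $\mathcal E_j((1-\Pi)f)\le C\mu\mathcal E(f)$ and $\mathcal E(\Pi f)\le C\mathcal E(f)$. The block-constant functions modulo constants form a space of dimension less than $m^{2/3}$. By (15), the traces of $\mathcal E_j$ relative to $\mathcal E$ on this space sum to at most $4m^{2/3}$. At most $m/8$ of them exceed $32m^{-1/3}$. Hence
$$\mathcal E_j\le C\mu\,\mathcal E\tag{18}$$
for all but $m/8$ of the channels, and for all channels when there is one block.

Call $j$ admissible if

- $j>n$;
- $j$ satisfies (18);
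- when $m>4n$, the gaps adjacent to $j$ total at most $8N/m$.

The last rule excludes at most $m/4$ channels and preserves the gap bound. At least $(m-n)/4$ channels are admissible, even if (18) is required for two matrices at once.

We choose $j$ uniformly among them, and only then reveal $\varphi_j$. Each channel is chosen with probability at most $q_m=4/(m-n)$. For $s>0$ and $m\ge n$,
$$\sum_{k>m}q_kk^{-s}\le C_sm^{-s}\log m.\tag{19}$$

### 4.3 The Dirichlet form survives

Use coordinates orthonormal for $\mathcal E$, and let $Z$ and $X$ represent $\mathcal E_0^A$ and $\mathcal X$. By (15), $X=4\mathcal E_j^{1/2}O\,\mathcal E_j^{1/2}$ with $\|O\|\le1$. With (18), this gives
$$\mathbb EX=0,\qquad\|X\|\le C\mu,\qquad\mathbb EX^2\le C\mu q_m.\tag{20}$$

By (14), $\mathcal E'\ge\min_{f_j}(\mathcal E-\mathcal X)$. Minimizing two forms over $f_j$ restricts their duals to a hyperplane. By interlacing, this cannot increase the sum of the $p$th powers of their relative eigenvalues. The Araki–Lieb–Thirring inequality [16] supplies the second step in
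$$\sum_iz_i'^{\,p}\le\mathrm{Tr}\big[(1-X)^{-1/2}Z(1-X)^{-1/2}\big]^p\le\mathrm{Tr}\,Z^p(1-X)^{-p}.$$

Since $p\mu$ is small, $(1-X)^{-p}\le1+pX+Cp^2X^2$. Changing the exponent to $p'=(m-1)^{1/48}$ costs at most a factor $m^{1/p'-1/p}$ in $z$. Jensen's inequality now yields
$$\mathbb Ez'\le z+Cq_mm^{-1/48}\log m .$$
The quantity $z-1$ is nonnegative, and its initial value $N^{1/p}-1$ tends to zero. By (19) and Markov's inequality, the probability of stopping through the first condition in (16) tends to zero.

### 4.4 Intensities stay spread out

Consider any positive semidefinite matrix $Q$ evolving by (12), with diagonal $\kappa$. For $a\neq j$,
$$\kappa_a'=\kappa_a+2\,\mathrm{Re}(wV_{aj}Q_{ja})+|w|^2P_{aj}\kappa_j .$$
Put $t_j=\kappa_j\sum_a\kappa_aP_{aj}$, so that $t_j\le\|\kappa\|^2$. The second term has mean zero. Its squared norm is at most $16t_j$, because $|Q_{ja}|^2\le\kappa_j\kappa_a$. The third term has squared norm at most $16\mu\kappa_j^2$, and scalar product at most $4t_j$ with $\kappa$.

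Expand to second order, sum over $j$, and apply (17) to $\sum_jt_j=\langle\kappa,P\kappa\rangle$. For each positive integer $r$,
$$\mathbb E\|\kappa'\|^{2r}\le\|\kappa\|^{2r}+C_rq_m\|\kappa\|^{2r-2}\big(\epsilon\|\kappa\|^2+m^{-1/3}(\mathrm{Tr}\,Q)^2\big).\tag{21}$$

The projector on a surviving column $b$ of $V$ evolves by (12), and its diagonal is $P_{\cdot b}$. Take $r=12$, use Young's inequality, and sum over $b$:
$$\mathbb ES'\le(1+C\epsilon q_m)S+C_\epsilon q_mm^{-3}.$$
For $C\epsilon\le1/4$, the mean of $m(m-n+1)S$ grows by at most $C_\epsilon m^{-2}$ per step. Its initial value is at most $1/N$. The second condition in (16) therefore fails with probability $O(1/n)$.

### 4.5 Time delay

We need an elementary iteration bound. Suppose that $Y\ge0$ starts at $O(N^{-s})$, with $s\ge1/48$, and that
$$\mathbb EY'\le(1+C\sqrt\epsilon\,q_m)Y+C'q_mm^{-s},\tag{22}$$
where $C$ is absolute. For small $\epsilon$, the product of the growth factors from level $k$ downwards is $O(k^{1/200})$. By (19), $\mathbb EY=O(m^{-s/2})$ at level $m$. Here $Y$ counts as zero if the process stopped earlier.

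Now let $Q$ be the time delay matrix. Let $\mathbf v$ and $\mathbf q$ be the $j$th columns of $V$ and $Q$ without their $j$th entries. Let $Q^\circ$ be $Q$ without row and column $j$. Then
$$Q'=Q^\circ+w\,\mathbf v\mathbf q^\dagger+\bar w\,\mathbf q\mathbf v^\dagger+|w|^2\kappa_j\mathbf v\mathbf v^\dagger .$$
Since $\mathbb E|w|^2\|\mathbf v\|^2=1$, the trace is a martingale, and the mean square of its increment is at most $Cq_m\|Q\|_2^2$.

In $\|Q'\|_2^2$, the loss $2\|\mathbf q\|^2$ from deleting a row and a column is restored exactly on average. For fixed $j$ this leaves
$$\mathbb E\|Q'\|_2^2\le\|Q\|_2^2+C\kappa_j\big[(V^\dagger QV)_{jj}+\|\mathbf q\|+\kappa_j\big].$$
The last term sums over $j$ to at most $C\|\kappa\|\|Q\|_2$. Together with (21), this shows that $Y=\|Q\|_2^2+\|\kappa\|^2/\epsilon$ obeys (22) with $s=1/3$.

Thus $\mathbb E\|Q\|_2^2=O(m^{-1/6})$, and the variance of the stopped trace is $O(n^{-1/6}\log n)$. The third condition in (16) also fails with vanishing probability. The elimination therefore reaches $m=n$ with probability tending to one, and there
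$$\mathrm{Tr}\,Q\to1,\qquad\|Q\|_2\log n\to0.\tag{23}$$
The same holds for the matrices $\tilde V$ and $\tilde Q$ obtained from $\tilde U$.

## 5. Mesoscopic Regime

### 5.1 Two bounds on level counts

Let $\mathcal N$ be the number of levels in a bounded $\theta$-interval $I$. Averaging over $\varphi_a$ makes the spectral measure of $\Phi U$ at site $a$ uniform, since $[(\Phi U)^k]_{aa}$ has mean zero for $k\ge1$. Resampling $\varphi_a$ is a rank one change and alters $\mathcal N$ by at most one. Writing one factor $\mathcal N$ as a sum over sites, as in Ref. [17], we get
$$\mathbb E\mathcal N^{k+1}\le\frac{|I|}{2\pi}\,\mathbb E(\mathcal N+1)^k.\tag{24}$$
All moments are thus bounded, and it suffices to prove convergence in law. The bound also applies to Haar matrices.

Next let $G,G'$ be $N\times N$ unitary matrices whose joint law is invariant under a common phase factor. Define their levels $\theta_i,\theta_i'$ as in (2). Along a geodesic from $G$ to $G'$, the eigenphases travel a total distance of at most $\frac\pi2\|G-G'\|_1$. Averaging over the common phase gives, for smooth $\psi$ of compact support,
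$$\mathbb E\Big|\sum\psi(\theta_i)-\sum\psi(\theta_i')\Big|\le\tfrac14\,\mathbb E\|G-G'\|_1\int|\psi'|.\tag{25}$$

### 5.2 Inserting a random scatterer

Let $\mathcal F$ be a bounded Lipschitz function of finitely many such linear statistics of the two spectra. Fix $W\in\mathrm{SU}(n)$, acting on layers $1,\dots,n$. We show that replacing $(U,\tilde U)$ by $(UW,\tilde UW)$ changes $\mathbb E\mathcal F$ by $o(1)$ as $N\to\infty$.

Nearest-neighbour hopping matrices generate $\mathfrak{su}(n)$. So $W$ is the ordered exponential of a piecewise constant hopping matrix $k(s)$, $0\le s\le1$. Divide $[0,\xi]$ into $\lfloor\xi/\delta\rfloor$ slots of length $\delta$ and a remainder.

Adding the compressed pulse $k_\delta(\tau)=\delta^{-1}k(\tau/\delta)$ to the noise in slot $i$ multiplies the Gaussian measure by a Cameron–Martin density $\mathcal R_i$. These densities are independent and have mean one. Their variance depends only on $k$ and $\delta$. Their average therefore tends to one in $L^2$ as $\xi\to\infty$.

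Moreover, $\mathbb E\mathcal F\mathcal R_i$ does not depend on $i$. Moving the origin to the start of slot $i$ permutes the factors of the propagator cyclically and conjugates the earlier noise by $\Phi$. This preserves both the spectra and the law. Hence $\mathbb E\mathcal F=\mathbb E\mathcal F\mathcal R_1+o(1)$.

A pulse in the first slot multiplies $U^v_\xi$ on the right by the ordered exponential of $U_\tau^{v\dagger}k_\delta U^v_\tau$. Since $v$ is bounded, $\mathbb E\|(U^{v\dagger}_\tau-1)\delta_a\|^2\le C\tau$. This factor therefore differs from $W$ by at most $C_W\sqrt\delta$ in mean trace norm, uniformly in $N$. Conjugation by $e^{i\chi}$ changes $W$ by $O(\xi^{-1/2})$, by (3). Applying (25) and letting $\delta\to0$ proves the claim.

Now average over Haar measure on $\mathrm{SU}(n)$, by dominated convergence, and absorb $\varphi_1,\dots,\varphi_n$ into $W$. We may thus close the first $n$ channels with an independent Haar matrix $W\in\mathrm U(n)$. In this modified sample, the Schur complement formula shows that every real root of
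$$\det(1-V(\theta)W)=0\tag{26}$$
is a level, counted with multiplicity.

### 5.3 Reduction to a small matrix

The matrix $V(\theta)$ is unitary for real $\theta$ and a strict contraction in the upper half plane. Its determinant is a Blaschke product of degree at most $N$ in $e^{i\theta/N}$. The law of $Q(\theta)$ is independent of $\theta$, so $\mathbb E\,\mathrm{Tr}\,Q\le1$.

Fatou's lemma for $\mathrm{Tr}\,Q-\|Q\|$, together with (23), gives $\mathbb E\|Q\|\to0$. Integrating over $\theta$, we find $\sup_{|\theta|\le R}\|V(\theta)-V(0)\|\to0$ for each $R$.

With probability tending to one, the matrix Herglotz function
$$K(\theta)=2i\,\frac{1-V(\theta)V(0)^\dagger}{1+V(\theta)V(0)^\dagger}$$
is therefore regular and Hermitian on $[-R,R]$. It satisfies $K(0)=0$ and $K'(0)=Q$. Its Nevanlinna representation reads $K(\theta)=\theta\int(1-\theta s)^{-1}d\varrho(s)$, where $\varrho$ is a positive matrix measure on $[-1/R,1/R]$ of total mass $Q$. Thus $K$ is strictly increasing, and
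$$\frac{\theta Q}{1+\theta/R}\le K(\theta)\le\frac{\theta Q}{1-\theta/R}\qquad(0<\theta<R).\tag{27}$$

The matrix $G=V(0)W=e^{-i\vartheta}$ is Haar distributed and independent of the functions $V,\tilde V$. Put $K_0=2\tan(\vartheta/2)$, with eigenvalues $k_i$. Equation (26) is equivalent to $\det(K_0-K(\theta))=0$. The number of its roots in $(0,\theta]$ is the number of nonpositive eigenvalues of $K_0-K(\theta)$, minus that of $K_0$.

The eigenbasis of $K_0$ is Haar distributed and independent of its eigenvalues. In this basis, given $Q$, each entry of $Q-n^{-1}\mathrm{Tr}\,Q$ has mean square at most $2\|Q\|_2^2/n^2$. The mean density of eigenphases is uniform, so $\sum_i|k_i|^{-1}=O(n\log n)$ in probability. By (23),
$$\big\||K_0|^{-1/2}(Q-n^{-1}\mathrm{Tr}\,Q)|K_0|^{-1/2}\big\|_2\to0 .$$

For $\theta<R/2$, it follows that $K_0-K(\theta)$ lies between the two matrices
$$K_0-\frac\theta n\pm\Big[o(1)|K_0|+\frac{2\theta^2/R+o(1)}n\Big].$$
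Both are functions of $K_0$. They have as many nonpositive eigenvalues as $K_0-\theta/n$, unless some $nk_i$ lies within $2\theta^2/R+o(1)$ of $\theta$. That event has probability $O(\theta^2/R)+o(1)$, and $R$ is arbitrary. Negative $\theta$ is treated in the same way.

So with probability tending to one, a fixed interval contains as many roots of (26) as points $n\vartheta_i$. The mean number of these points is $|I|/2\pi$, which is also the mean number of all levels. In view of (24), additional levels occur with vanishing probability.

The argument applies equally to $\tilde V$. The two spectra are therefore asymptotically the rescaled eigenphases of
$$G\quad\text{and}\quad MG,\qquad M=\tilde V(0)V(0)^\dagger,\tag{28}$$
where $G$ is Haar and independent of $M$. In particular, each tends to the sine process.

### 5.4 Extension to parametric correlations

The Appendix shows that
$$\mathrm{Tr}(1-M)\to\sigma,\qquad\|1-M\|\to0.\tag{29}$$
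We now prove that (29) determines the limiting joint statistics of (28).

Let $\mathcal F$ and $\tilde{\mathcal F}$ be products of at most $r$ periodized linear statistics $\sum\psi(n\vartheta_i)$. Take each $\psi$ to be a Schwartz function with compactly supported Fourier transform. Each factor is then a combination of traces $\mathrm{Tr}\,G^k$ with $|k|\le Cn$.

In Weyl's character formula, multiplication by such a trace shifts one exponent by $k$. So the expansion $\mathcal F=\sum\mathcal F_\nu\,\mathrm{ch}_\nu$ contains only highest weights with
$$|\nu_i|\le Cn\ \text{ for all }i,\qquad|\nu_i|\le r\ \text{ for }r<i\le n-r.\tag{30}$$
By (24), $\sum|\mathcal F_\nu|^2\le C$. Schur orthogonality gives
$$\mathbb E_G\,\overline{\mathcal F(G)}\tilde{\mathcal F}(MG)=\sum_\nu\bar{\mathcal F}_\nu\tilde{\mathcal F}_\nu\frac{\mathrm{ch}_\nu(M)}{\dim\nu}.\tag{31}$$

The normalized character is the average, over Haar conjugates of $M$, of the highest weight matrix element
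$$\prod_{k=1}^n({\det}_kM)^{\nu_k-\nu_{k+1}},\qquad\nu_{n+1}=0.\tag{32}$$
Here $\det_k$ is the leading principal minor of size $k$. The modulus of (32) is at most one.

Put $T=1-M$. Unitarity and (29) imply $\|T\|_2^2\to2\sigma$, $\mathrm{Tr}\,T^2\to-2\sigma$ and $\det M\to1$. The factors in (32) fall into three groups.

1. For $r<k<n-r$ the exponents total at most $2r$. Let $T_k$ be the leading corner of $T$, and put $y=k/n$. The means of $\mathrm{Tr}\,T_k$ and $\mathrm{Tr}\,T_k^2$ are $y\,\mathrm{Tr}\,T$ and $y^2\mathrm{Tr}\,T^2+O(1/n)$. Their variances are $O(1/n)$, by the Poincaré inequality on $\mathrm{SU}(n)$. Higher powers are negligible because $\|T\|\to0$. Hence $\det_kM-e^{-\sigma y(1-y)}\to0$.

2. Each entry of the conjugated $T$ is $O(1/n)$ in probability. The factors with $k\le r$ thus give $\exp(-\sum_{i\le r}\nu_iT_{ii}+o(1))$.

3. For $k\ge n-r$, the minor $\det_kM$ equals $\det M$ times the complex conjugate of the complementary minor. The total power of $\det M$ is $\nu_{n-r}$, which is bounded. These factors give $\exp(\sum_{i>n-r}\nu_i\bar T_{ii}+o(1))$.

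Represent the $2r$ Haar columns involved by orthonormalized Gaussian vectors. Lindeberg's theorem, with $\|T\|\to0$, shows that the corresponding variables $nT_{ii}$ tend in law to independent copies of $\sigma+i\sqrt{2\sigma}\,\zeta$, with $\zeta$ standard normal. So, uniformly over (30), the normalized character equals a function of $\nu,n,\sigma$ alone, up to $o(1)$. By the Cauchy–Schwarz inequality, (31) is asymptotically the same for all $M$ obeying (29).

One such $M$ is Brownian motion on $\mathrm U(n)$ at the time when its mean is $e^{-\sigma/n}$. For this choice, (28) is stationary Dyson Brownian motion observed at two times. Its scaling limit is the determinantal process in the Theorem [18], which is determined by its moments. The bound (24) extends the convergence to continuous test functions of compact support. This completes the proof.

## 6. Conclusions

### 6.1 Summary of results

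For $1\ll N\ll D\beta$, all local level correlations of the strongly disordered chiral metal are those of the unitary ensemble. A background potential acts as Dyson's Brownian motion for the time given in (3). The length $\sqrt{D\beta}$, at which spin waves become excited, leaves no trace in these limits.

The restriction $\lambda\ll D/N^2$, needed in Ref. [3] for a random profile $h$, is also removed. In the diffusive regime that restriction would allow only $\sigma\ll1$.

### 6.2 Connection to the super spin chain

For the two-level correlator, the sum (31) involves only the trivial representation, the hook weights $(n_2,1^{n_1})$ and their conjugates. A hook has quadratic Casimir eigenvalue
$$n_2(n+n_2-1)+n_1(n-n_1-1).$$
This is the eigenvalue that BFZ found on their quadruplets, with $n$ in place of $N$. The elimination thus replaces a long, thermally excited chain by a short one confined to its zero energy multiplet.

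### 6.3 Questions and open problems

We have not proved the converse, that random matrix statistics fail when $N/D\beta$ stays away from zero. Ref. [5] leads one to expect this, and one may ask whether the crossover is the process of Ref. [7].

At finite disorder strength the phases $\varphi_a$ are correlated with the tunnelling amplitudes, and our proof does not apply as it stands. Our error estimates are also too crude to give the leading correction in $N/D\beta$.

## Appendix

Here we prove (29). Constants may depend on $\sigma$, except for those multiplying $\epsilon$. We eliminate channels from $U$ and $\tilde U$ in the same order and with the same phases. Put
$$\Xi=V-\tilde V,\qquad T=1-V^\dagger\tilde V,\qquad d=\mathrm{Tr}\,T,\qquad \kappa_a=T_{aa}=u_a+ig_a .$$
Also let $\kappa^*_a=(1-\tilde VV^\dagger)_{aa}$ and $u_a^*=\mathrm{Re}\,\kappa_a^*$, where the star is only a label. Unitarity gives
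$$\|T_{\cdot a}\|^2=\|T_{a\cdot}\|^2=\|\Xi_{\cdot a}\|^2=2u_a,\qquad\|\Xi_{a\cdot}\|^2=2u^*_a,\qquad\sum u_a=\sum u_a^*=\mathrm{Re}\,d,$$
as well as $|\kappa_a|^2\le2u_a$ and $|\kappa^*_a|^2\le2u^*_a$. We monitor
$$\eta^2=\|u\|^2+\|u^*\|^2+\sum_a|\Xi_{aa}|^2,\qquad\|g\|_-^2=\sup_f\frac{\langle g,f\rangle^2}{\mathcal E(f)+f_1^2}.$$
Under (10) and (16), we have $\|g\|\le C\|g\|_-$ and $\max f_a^2\le C(\mathcal E(f)+f_1^2)$.

**Initial values.** By Itô's formula and $L\chi=v$,
$$d(U_\tau^\dagger\tilde U_\tau)=U_\tau^\dagger\big[i(e^{i\chi}dHe^{-i\chi}-dH)-\gamma\,d\tau\big]\tilde U_\tau,\qquad\gamma_a=\sum_{b\sim a}\big[1+i(\chi_b-\chi_a)-e^{i(\chi_b-\chi_a)}\big].\tag{33}$$
From (3),
$$\xi\sum|\gamma_a|\le\sigma,\qquad\xi\sum\gamma_a=\sigma+O(\xi^{-1/2}),\qquad\xi\sum|\mathrm{Im}\,\gamma_a|=O(\xi^{-1/2}).$$
The noise on bond $e$ in (33) has amplitude at most $|\langle\nabla_e,\chi\rangle|$. The squares of these amplitudes sum to at most $\sigma/\xi$.

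Apply (33) to a basis vector and use (6). Every column of $U_\tau-\tilde U_\tau$ then has norm $\prec N^{-1/4}$, for each $\tau\le\xi$.

For rows, transposition preserves the joint law of $(U_\tau,U^v_\tau)$ but reverses the sign of $\chi$ in $\tilde U_\tau$. This reversal changes column $b$ by a vector of squared norm at most
$$4\sum_a|(U^v_\tau)_{ab}|^2(\chi_a-\chi_b)^2\le\frac{4\sigma}\xi\sum_a|(U^v_\tau)_{ab}|^2r_{ab}\prec\xi^{-1/2}.$$
The last step uses Jensen's inequality and $\mathbb EP^\tau=e^{-\tau L}$. Thus the rows also have norm $\prec N^{-1/4}$.

Now trace (33) against a real diagonal $f$ with $\mathcal E_*(f)+f_1^2\le1$. This involves only the diagonal and nearest-neighbour entries of $\tilde U_\tau fU_\tau^\dagger$. By the row bound, they differ from those of $U_\tau fU_\tau^\dagger$ by $\prec N^{-1/4}$. The latter matrix has a real diagonal. Splitting $f$ as in (10) and using orthogonality of the rows,
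$$|(U_\tau fU_\tau^\dagger)_{a,a+1}|\le\sqrt{\mu_\tau}+\Big(\xi^{-1}\sum_bP^\tau_{ab}r_{ab}\Big)^{1/2},$$
uniformly in $f$.

Taking $f=1$ gives $d-\sigma\prec N^{-1/4}$. Taking imaginary parts, and using the Itô isometry in the Hilbert norm dual to $\mathcal E_*(f)+f_1^2$, shows that $g$ has mean square norm $O(N^{-1/2+\delta})$. Equation (10) transfers this bound to $\|g\|_-$.

For the diagonal of $\Xi$, split the propagators as in Section 3.2, so that $\Xi=\Xi''U'+\tilde U''\Xi'$. Inserting uniform phases between the halves removes the interference terms. Equation (33) gives $\mathbb E\|\Xi'\|_2^2\le C$, and so
$$\mathbb E\sum_a|\Xi_{aa}|^2\le4\max_{a,b}(e^{-\xi L/2})_{ab}\,\mathbb E\|\Xi'\|_2^2\le CN^{-1/2}.$$
Finally, $\|u\|^2\le\mathrm{Re}\,d\,\max_a u_a$, and likewise for $u^*$. Hence, with probability tending to one, the initial values satisfy
$$\eta^2+\|g\|_-^2+|d-\sigma|^2\le N^{-1/3}.$$

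We condition on this event. We impose (16) and (18) for both matrices, and stop also if $\mathrm{Re}\,d>\sigma+1$ or $\|g\|_->1$. Before stopping, the numbers $t_j=u_j+u_j^*$ have bounded sum.

**Evolution of $\eta$.** From (11) and unitarity,
$$\kappa_a'=\kappa_a+|w|^2P_{ja}\kappa_j+\alpha_a+\alpha_a',\tag{34}$$
where
$$\alpha_a=\bar w\bar V_{ja}T_{ja}+\tilde w\tilde V_{ja}T_{aj},\qquad\alpha'_a=\bar w\bar V_{ja}(\tilde w\tilde V_{ja}-wV_{ja})\kappa_j .$$
The vector $\alpha$ has mean zero, and $\|\alpha\|^2\le C\mu t_j$. Since $|\tilde w-w|\le4|\Xi_{jj}|$, we have $\|\tilde w\tilde V_{j\cdot}-wV_{j\cdot}\|\le C\sqrt{t_j}$. So $\|\alpha'\|\le C\sqrt\mu\,t_j$. Therefore
$$\mathbb E\|u'\|^2\le\|u\|^2+q_m\big(8\langle u,Pu\rangle+C\sqrt\mu\big).$$
The same holds for $u^*$ by transposition.

The increment of $\Xi_{aa}$ is $wV_{aj}V_{ja}-\tilde w\tilde V_{aj}\tilde V_{ja}$. As a vector in $a$, it has mean zero and squared norm at most $C\mu t_j$. By (17), $\eta^2$ obeys (22) with $s=1/48$, and
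$$\mathbb E\eta^2=O(m^{-1/96}).\tag{35}$$

**Increments of $d$.** Summing (34) over $a\ne j$ gives
$$d'-d=\bar w\big[(TV^\dagger)_{jj}-\bar V_{jj}\kappa_j\big]+\tilde w\big[(\tilde VT)_{jj}-\tilde V_{jj}\kappa_j\big]+\big[\bar w\tilde w(1-\kappa_j^*-\bar V_{jj}\tilde V_{jj})-1\big]\kappa_j .$$
We have $\tilde VT=\Xi-\Xi T$, $VT^\dagger=-\Xi+\Xi T^\dagger$ and $|\bar w\tilde w-1|\le C\sqrt\mu$. Hence $|d'-d|^2\le C(|\Xi_{jj}|^2+t_j^2+\mu t_j)$.

Let $\mathbb E_j$ denote the phase average at fixed $j$. Since $\mathbb E_j\bar w\tilde w=1/(1-\bar V_{jj}\tilde V_{jj})$,
$$\mathbb E_j(d'-d)=-\frac{\kappa_j\kappa_j^*}{1-\bar V_{jj}\tilde V_{jj}}.$$
The Cauchy–Schwarz inequality now gives
$$\begin{aligned}\sum_j\mathbb E_j|d'-d|^2&\le C(\eta^2+\mu),\\ \sum_j|\mathbb E_j(d'-d)|&\le C(\eta+\|g\|_-),\\ \sum_j|\mathrm{Im}\,\mathbb E_j(d'-d)|&\le C(\eta+\mu).\end{aligned}\tag{36}$$

**Evolution of $g$.** Write
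$$g_a'=g_a+\frac{P_{ja}g_j}{1-P_{jj}}+\zeta_a,\qquad\zeta_a=(|w|^2-\mathbb E_j|w|^2)P_{ja}g_j+\mathrm{Im}(\alpha_a+\alpha'_a),$$
and set $\zeta_j=0$. Then $\sum\zeta_a=\mathrm{Im}(d'-d)$. Moreover $\langle g',f\rangle=\langle g+\zeta,\hat f\rangle$, with the same extension $\hat f$ as in (14).

Use dual coordinates orthonormal for $\mathcal E(f)+f_1^2$. Enlarging the supremum from the functions $\hat f$ to all functions on $A$ gives
$$\|g'\|_-^2\le\langle g+\zeta,(1-X)^{-1}(g+\zeta)\rangle .$$
With (20) and $\|g\|_-\le1$, this yields
$$\mathbb E\|g'\|_-^2\le\|g\|_-^2+Cq_m\Big(\mu+\sum_j\|\mathbb E_j\zeta\|_-+\sum_j\mathbb E_j\|\zeta\|_-^2\Big),$$
where the sums run over admissible $j$.

To bound $\zeta$, take $f$ with $\mathcal E(f)+f_1^2\le1$, and let $c$ be its mean under $P_{j\cdot}$. Then $|c|\le C$, and (18) gives $\sum_aP_{ja}(f_a-c)^2\le C\mu$. Substituting $\tilde V=V-\Xi$ in $\alpha$, we find
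$$|\langle\zeta,f-c\rangle|\le C(\sqrt{\mu t_j}+t_j),\qquad|\langle\mathbb E_j\zeta,f-c\rangle|\le C\sqrt\mu\,t_j .$$
Only $\alpha'$ contributes to the second expression. The remaining part of $\langle\zeta,f\rangle$ is $c\,\mathrm{Im}(d'-d)$, which is controlled by (36). Altogether,
$$\mathbb E\|g'\|_-^2\le\|g\|_-^2+Cq_m(\sqrt\mu+\eta).$$

By (19) and (35), the stopped process satisfies $\mathbb E\|g\|_-^2=O(m^{-1/200})$. Returning to (36), the total drift of $d$ and the variance of its martingale part both tend to zero. Neither of the new stopping rules is triggered, except with vanishing probability. At $m=n$ we conclude that $\mathrm{Tr}(1-M)=d\to\sigma$.

**The operator norm.** Let $V_s$ be the final matrix for the potential $sv$, so that $V_0=V$ and $V_1=\tilde V$. What we have just proved gives
$$\|V_0-V_1\|_2^2\to2\sigma,\qquad\|V_0-V_{1/2}\|_2^2\to\sigma/2 .$$

Gauging away $v/2$ shows that the initial matrices for $(v/2,v)$ have the joint law of those for $(0,v/2)$, up to common deterministic diagonal phases. These phases are absorbed by $\Phi$ on the closed channels and do not affect distances on the open ones. So $\|V_{1/2}-V_1\|_2^2\to\sigma/2$ as well.

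The parallelogram law gives $\|V_0+V_1-2V_{1/2}\|_2\to0$. Hence, uniformly over unit vectors $\psi$,
$$\|(V_0-V_1)\psi\|^2=4-\|(V_0+V_1)\psi\|^2\to0 .$$
This is the second statement in (29).
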